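# Exact multiply and accumulate operation on any number of radio-frequency signals with spectrally overlapping magnetic tunnel junctions

Claude

*Autonomous unpublished manuscript*

A chain of magnetic tunnel junctions can compute a weighted sum of radio-frequency (RF) powers, the Multiply and Accumulate (MAC) operation. Every junction also responds to the inputs meant for the others, so the weights cannot be set separately. In this article we prove, within the linear spin-diode model, that this crosstalk can be removed exactly. For any number of inputs and any channel spacing, one junction per input and a fixed number of guard junctions produce every weight vector in a range that does not shrink with the number of inputs. We then determine the best range. Let γ be the half linewidth divided by the channel spacing. For narrowly tunable junctions, the optimal range per junction is π/sinh 2πγ when γ ≤ 3/4. For widely tunable junctions it is π/cosh πγ when γ ≥ 3/4, up to an overhead of two junctions per input. The work is theoretical and reports no measurement or simulation.

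## Introduction

Neural networks classify RF signals well [1], but they usually need the signal to be digitized first. Magnetic tunnel junctions avoid this step, because they rectify RF currents near their resonance frequency [2]. Leroux et al. proposed to connect such junctions in series and to store the weights in their resonance frequencies [3]. They then demonstrated the MAC operation with two junctions and two well separated inputs [4].

Later experiments built a multilayer network [5] and reached four inputs with a 4.4 % error [6]. More recently, chains of eleven overlapping junctions processed up to 256 inputs, with 2¹¹ available responses per chain [7]. Simulated chains of 784 junctions can be trained on a task, although their accuracy falls when the resonances overlap strongly [3]. For photonic resonator banks, the trade-off between channel count and independent weighting has been studied by simulation and experiment [8]. To our knowledge, none of these works establishes which weight vectors a long chain can produce, or how the answer depends on the channel spacing.

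In this work we answer both questions. We first extend the two-input MAC to an exact MAC on N inputs, with a programming rule that provably converges. We then show that widely tunable junctions halve the exponent with which overlap reduces the weight range. Each construction comes with an upper bound that holds for every wiring and every programming method.

## Methods: describing a synaptic chain with overlapping resonances

We use the low-power response of Ref. [3]. An input of power P and frequency f produces, across a junction of resonance frequency f_res, a dc voltage proportional to

$$P\,\frac{f-f_{\rm res}}{(f-f_{\rm res})^2+\Gamma^2}.$$

The junctions are uncoupled and carry the same RF current. We give them the same sensitivity and the same half linewidth Γ, as is appropriate for a band that is narrow compared with the carrier frequency.

The N inputs have frequencies f₀ + nΔ, for n = 1, …, N. Their beats occur at multiples of Δ and vanish when the voltage is averaged over a time 1/Δ. The chain has M junctions. Junction k has an orientation s_k = ±1, fixed by the wiring, and a tunable resonance frequency f₀ + a_kΔ. Up to a common factor, the output is

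$$V=\sum_{n=1}^N P_nW_n,\qquad W_n=\sum_k s_kL(n-a_k),\qquad L(x)=\frac{x}{x^2+\gamma^2},\qquad \gamma=\frac{\Gamma}{\Delta}. \tag{1}$$

We define the **weight range** R of a chain as the largest number such that every vector w in [−R, R]^N equals W for some allowed tuning. We set R = 0 if there is no such number. One junction with one input has R = 1/(2γ).

The function L is odd. It increases on [−γ, γ] and decreases on each side of this interval, and |L′(x)| ≤ 1/(x² + γ²). The partial fraction expansions of π cot πz and π/sin πz give, with symmetric summation,

$$\Lambda(x):=\sum_{m\in\mathbb Z}L(m+x)=\frac{\pi\sin2\pi x}{\cosh2\pi\gamma-\cos2\pi x},\qquad \sum_{m\in\mathbb Z}(-1)^mL(m+x)=\frac{\pi\sin\pi x\,\cosh\pi\gamma}{\sin^2\pi x+\sinh^2\pi\gamma}. \tag{2}$$

Two constants will govern the results:

$$\lambda=\frac{\pi}{\sinh2\pi\gamma},\qquad \rho=\frac{\pi}{\cosh\pi\gamma}.$$

The maximum of |Λ| is λ. It is reached at x = ±u, where tan 2πu = sinh 2πγ and 0 < u < 1/4. Since arctan(sinh x) ≤ x for x ≥ 0, we also have u ≤ γ. When sinh πγ ≥ 1, the largest modulus of the second sum in (2) is ρ.

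For a sequence c we write ĉ(ξ) = Σ c_n e^{inξ}, and ∗ denotes convolution. We use the standard fact that a periodic Lipschitz function has absolutely summable Fourier coefficients.

## Results: exact MAC operation with one junction per input

Consider junctions k = 1 − K, …, N + K with alternating orientations s_k = (−1)^k, which is the head-to-tail wiring of Ref. [3]. The K junctions at each end are guards. We write a_k = k − s_k t_k, so that

$$W_n=\sum_{k=1-K}^{N+K}L\big(s_k(n-k)+t_k\big). \tag{3}$$

**Theorem 1.**

(a) Let γ ≤ 3/4. For all N, K ≥ 1, this chain has R ≥ λ − 2/(K + 1). The guards stay fixed, and the other junctions are tuned by less than Δ/4.

(b) Let γ > 3/4. There is a number K depending only on γ such that, for all N, this chain has R ≥ c₀γ⁻⁴λ. Here c₀ > 0 is an absolute constant, and every junction is tuned by at most Δ/4.

(c) Fix any γ > 0 and D > 0. Every chain in which each a_k is confined to an interval of length D has R ≤ (M/N)(λ + o(1)) as N → ∞.

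Taking K ≈ √N in (a) gives M/N → 1 and R → λ, which is optimal by (c). Parts (a) and (b) together show that the exact MAC has no minimum channel spacing.

**Proof of (a).** For fixed n, the map k ↦ s_k(n − k) is a bijection of ℤ that preserves |n − k|. If the sum (3) ran over all integers with every t_k equal to t, it would therefore equal Λ(t). Denote the missing terms by

$$E_n(t)=\sum_{k\le -K\ \text{or}\ k>N+K}L\big(s_k(n-k)+t_k\big).$$

For 1 ≤ n ≤ N, the quantity E_n(0) consists of two alternating series with decreasing terms. Hence |E_n(0)| ≤ 2/(K + 1).

Keep the guards at t_k = 0 and restrict the other t_k to [−u, u]. The term k = n of (3) increases with t_n, because u ≤ γ. Every other term, present or missing, decreases with its own t_k, because its argument has modulus at least 1 − u > γ. When t_n = u, each term of W_n + E_n(0) is thus at least the corresponding term of Λ(u). The case t_n = −u is symmetric. With r = λ − 2/(K + 1), whatever the other tunings,

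$$t_n=u\ \Rightarrow\ W_n\ge r,\qquad t_n=-u\ \Rightarrow\ W_n\le -r. \tag{4}$$

Given a target w in [−r, r]^N, program the chain as follows. Start with t₁ = … = t_N = −u. Then cycle through the inputs, each time raising t_n until W_n = w_n.

By (4), W ≤ w holds componentwise at the start, and each step can be completed with t_n ≤ u. A step lowers all the other weights, so W ≤ w is preserved. The tunings increase and are bounded, so they converge. Each equality W_n = w_n holds at infinitely many steps, and therefore holds in the limit. ∎

This rule is an instance of the classical monotone iteration for M-functions [9]. The point here is that the alternating chain has the required monotonicity. Each step needs only a measurement of the weight being set.

**Proof of (b).** In this proof C denotes absolute constants. Let J be convolution with the sequence L′(m). The Fourier transform of L is iπ sgn(ξ)e^{−γ|ξ|}. With ξ_l = ξ + 2πl, Poisson summation shows that the sequences L′(m) and L″(m + x) have transforms πj and −iπq_x, where

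$$j(\xi)=\sum_l|\xi_l|e^{-\gamma|\xi_l|},\qquad q_x(\xi)=\sum_l\xi_l|\xi_l|e^{-\gamma|\xi_l|-ix\xi_l}.$$

Let 0 < ξ ≤ π and |x| ≤ 1/4. Negative ξ is symmetric. The terms l = 0 and l = −1 give

$$j\ge e^{-2\pi\gamma},\qquad j\ge e^{-\gamma\xi}(\xi+e^{-2\pi\gamma}).$$

The terms with l ≠ 0, even when weighted by ξ_l², sum to at most C times the term l = −1. For y = j or y = q_x, it follows that

$$|y|\le Cj,\qquad |y'|\le C\gamma j+Ce^{-\gamma\xi},\qquad |y''|\le C\gamma^2.$$

Both F = e^{−2πγ}/j and F = q_x/j therefore satisfy

$$|F|\le C,\qquad |F'|\le C\gamma+\frac{C}{\xi+e^{-2\pi\gamma}},\qquad |F''|\le e^{C\gamma}.$$

These functions are continuous and periodic, and smooth except at ξ = 0. One and two integrations by parts bound their Fourier coefficients by min(C, Cγ/|m|, e^{Cγ}/m²), uniformly in x. This bound sums over m to at most Cγ². In the supremum norm we obtain

$$\|J^{-1}\|\le B_1:=C\gamma^2e^{2\pi\gamma},\qquad \sum_m\sup_{|x|\le1/4}\big|\big(J^{-1}L''(\cdot+x)\big)_m\big|\le B_2:=C\gamma^2,$$

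where we may take B₁, B₂ ≥ 1.

Now let t be a bounded sequence on ℤ, whose entries outside the chain are auxiliary unknowns. Since Λ(0) = 0, we have W = Jt + U(t) − E(t) on {1, …, N}, where

$$U_n(t)=\sum_{k\in\mathbb Z}\Big[L\big(s_k(n-k)+t_k\big)-L\big(s_k(n-k)\big)-L'(n-k)t_k\Big].$$

We have U(0) = 0 and

$$\frac{\partial U_n}{\partial t_k}=\int_0^{s_kt_k}L''(n-k+x)\,dx.$$

On the ball ‖t‖_∞ ≤ τ := 1/(4B₂), the map J⁻¹U thus has Lipschitz constant at most 1/4. On the same ball, E_n has Lipschitz constant at most 2Σ_{m>K}(m − 1/4)⁻² ≤ 2/K.

Set r = τ/(4B₁) and K = ⌈3/r⌉. Then K ≥ γ, so |E_n(0)| ≤ 2/K as before. Let χ denote extension by zero from {1, …, N}. For ‖w‖_∞ ≤ r, consider the map

$$t\mapsto J^{-1}\big[\chi\big(w+E(t)\big)-U(t)\big].$$

On the ball, its norm is at most B₁(r + 3/K) + τ/4 ≤ 3τ/4. Its Lipschitz constant is at most 2B₁/K + 1/4 < 1. It therefore has a fixed point, at which W = w. Finally, r = 1/(16B₁B₂) ≥ c₀γ⁻⁴λ. ∎

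**Proof of (c).** Let G(a) = Σ_{n=n₁}^{n₂} L(n − a), and define

$$\delta(a)=\frac1{1+|a-n_1|}+\frac1{1+|a-n_2|}.$$

The bound on L′ gives G′(a) = −Λ′(a) + O(δ(a)) for a in [n₁, n₂], and G′(a) = O(δ(a)) elsewhere.

Put Q = ⌊√N⌋. Average over n₁ in {1, …, Q} and n₂ in {N − Q + 1, …, N}, and denote this average by ⟨·⟩. Then ⟨δ(a)⟩ = O(log N/√N), uniformly in a. The integral of Λ′ over any interval has modulus at most 2λ. Hence

$$|\langle G(a)\rangle-\langle G(a')\rangle|\le2\lambda+o(1)\qquad\text{when } |a-a'|\le D.$$

Let a_k⁺ and a_k⁻ be tunings that make all the weights equal to R and to −R. Summing (1) over n₁ ≤ n ≤ n₂ and averaging gives

$$2R(N-Q+1)=\sum_ks_k\big[\langle G(a_k^+)\rangle-\langle G(a_k^-)\rangle\big]\le M\big(2\lambda+o(1)\big).\qquad∎$$

## Results: halving the overlap exponent with widely tunable junctions

Theorem 1(c) does not apply if the resonances can move across the band. The range per junction then decays only as e^{−πγ}, instead of e^{−2πγ}.

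**Theorem 2.** Let γ ≥ 3/4.

(a) Every chain, whatever its orientations and tuning intervals, has R ≤ (M/N)(ρ + o(1)) as N → ∞.

(b) Let ε > 0 and N ≥ N₀(γ, ε). Take an even number M ≥ 2N of junctions, half of each orientation, with every a_k tunable across I = [−εN, (1 + ε)N]. Then

$$R\ge\Big(\frac MN-2\Big)\frac{\rho}{1+2\varepsilon}.$$

For long chains, a range R thus needs between R/ρ and R/ρ + 2 junctions per input.

**Proof of (a).** Take G(a) = Σ_{n=n₁}^{n₂} (−1)^n L(n − a), with the same averaging as above. An alternating sum of a nonnegative unimodal sequence is bounded by its largest term. Apply this to G itself when a lies outside [n₁, n₂], and otherwise to the two tails that complete it to the second sum in (2). This gives |G(a)| ≤ ρ + O(δ(a)). The target w_n = (−1)^n R then yields R(N − Q + 1) ≤ M(ρ + o(1)). ∎

Part (b) rests on two lemmas. The first shows that the set of reachable weights is nearly convex, for any line shape. It adapts Burago's halving argument for periodic metrics [10], using the Hobby–Rice construction [11].

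**Lemma 3.** Let ℓ be a continuous map from a compact interval I to ℝ^N. Let 𝒟 = {ℓ(a) − ℓ(a′) : a, a′ ∈ I}, and let S_p be the set of sums of p elements of 𝒟. For p ≥ N,

$$(p-N+1)\,{\rm conv}\,\mathcal D\ \subseteq\ S_p\ \subseteq\ p\,{\rm conv}\,\mathcal D .$$

**Proof.** The second inclusion is immediate. For the first, we begin by showing that

$$2v\in S_n\ \Rightarrow\ v\in S_{\lfloor (n+N)/2\rfloor}. \tag{5}$$

Write 2v = Σ_{i=1}^n [ℓ(a_i) − ℓ(a_i′)]. Define a continuous path Φ on [0, n] whose increments on [i − 1, i] are those of ℓ as its argument moves from a_i′ to a_i. The total increment of Φ is 2v.

To a point x of the unit sphere in ℝ^{N+1}, associate the division of [0, n] into consecutive intervals of lengths n x₀², …, n x_N². Add the increments of Φ over these intervals, with signs sgn x_i. The result is a continuous odd map from the sphere to ℝ^N. By the Borsuk–Ulam theorem it has a zero.

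At this zero, the positive intervals and the negative intervals each have total increment v. Cutting also at the integers leaves at most n + N pieces, each with its increment in 𝒟. One of the two signs has at most half of these pieces. Since 0 ∈ 𝒟, this proves (5).

Let ν = p − N + 1. Take v = Σθ_i d_i with d_i ∈ 𝒟, where the θ_i are nonnegative multiples of 2^{−k} and Σθ_i ≤ ν. Then 2^k v is a sum of 2^k ν elements of 𝒟. Applying (5) k times writes v as a sum of at most ν + N(1 − 2^{−k}) < p + 1 elements, so v ∈ S_p. Such vectors are dense in ν conv 𝒟, and S_p is compact. ∎

The second lemma measures the convex hull. We write osc for the maximum minus the minimum.

**Lemma 4.** Let γ ≥ 3/4, ε > 0 and N ≥ N₀(γ, ε), with I as in Theorem 2. For every c ∈ ℝ^N, the function h(a) = Σ c_n L(n − a) satisfies

$$\|c\|_1\le(1+2\varepsilon)\,\frac{N}{2\rho}\,\mathop{\rm osc}_I h .$$

**Proof.** Put A = 1/ρ. Suppose that there are counterexamples with N arbitrarily large. Scale them so that ‖c‖₁ = (1 + 2ε)AN, which makes osc_I h < 2. Extend c by zero to ℤ.

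*Step 1: sampling.* Let h̄ be the midpoint of the range of h on I. Set h_j = h(j + 1/2) and b_j = h_j − h̄. At and beyond the ends of I we have |h| ≤ ‖c‖₁/(εN). Hence h̄ and the whole sequence b are bounded independently of N.

Let b° equal b where j + 1/2 ∈ I, and zero elsewhere. Then

$$|b^\circ_j|\le1,\qquad \|b^\circ\|_2^2\le(1+2\varepsilon)N+1.$$

Let 𝒩 be the set of integers in [−εN/2, (1 + ε/2)N]. For any fixed summable sequence g, the difference g∗b − g∗b° tends to zero uniformly on 𝒩.

We have ĥ = −σĉ, where for 0 < |ξ| ≤ π

$$\sigma(\xi)=\sum_mL(m+\tfrac12)e^{im\xi}=i\rho\,{\rm sgn}(\xi)\,e^{-i\xi/2}\cosh\gamma(\pi-|\xi|). \tag{6}$$

This identity is checked by computing the Fourier coefficients of the right side. The function σ jumps at ξ = 0, so we treat low frequencies separately.

For Q ≥ 2, let φ be the sequence with transform φ̂ = (1 − Q|ξ|)₊, that is, φ_n = Q(1 − cos(n/Q))/(πn²). It is nonnegative, has sum one, and satisfies Σ|φ_{n+1} − φ_n| = O(1/Q). Put v = φ∗c. In what follows, o(·) refers to the limit N → ∞ followed by Q → ∞.

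*Step 2: low frequencies.* We use a shifted form of M. Riesz's fourth-power argument [12]. Let y be the real sequence with ŷ = −i sgn(ξ) v̂. The transform of Z = v + iy is square integrable and supported in [0, 1/2]. Hence ΣZ_n² = ΣZ_n³ = ΣZ_n⁴ = 0. For any real constant y₀, expansion gives

$${\rm Re}\big[Z^2(Z-3iy_0)^2\big]=v^4-9v^2(y-y_0)^2+3v^2y^2+y^2(y-3y_0)^2 .$$

The left side sums to zero over ℤ, so

$$\sum v_n^4\le9\sum v_n^2(y_n-y_0)^2. \tag{7}$$

Choose a periodic Lipschitz function κ̂ that equals e^{iξ/2} cosh πγ / cosh γ(π − |ξ|) for |ξ| ≤ 1/2. The sequence κ is summable, has sum one, and does not depend on Q. By (6), πy = φ∗κ∗h. Dominated convergence gives ‖φ∗κ − φ‖₁ → 0 as Q → ∞.

Take y₀ = h̄/π. Then π(y − y₀) = φ∗κ∗b is bounded on ℤ, and equals φ∗b° + o(1) on 𝒩. Since φ_n ≤ Q/n², the sum of v_n² outside 𝒩 is O(Q²/N). On 𝒩 we use 9v²(y − y₀)² ≤ ½v⁴ + (81/2)(y − y₀)⁴ and |φ∗b°| ≤ 1. Inequality (7) becomes

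$$\sum v_n^4\le\frac{81}{\pi^4}X+o(N),\qquad X:=\|\varphi*b^\circ\|_2^2. \tag{8}$$

*Step 3: high frequencies.* The function ĝ = −(1 − φ̂)/σ is periodic and Lipschitz, and vanishes at zero. So g is summable with sum zero, and c − v = g∗h = g∗b. On 𝒩 we thus have c = c̃ + v + o(1), where c̃ = g∗b°.

Define c̃_n^± = (c̃_n ± c̃_{n+1})/2. With θ = π − |ξ| and γ² ≥ 1/2,

$$\sin^2\tfrac\xi2+3\cos^2\tfrac\xi2=1+2\sin^2\tfrac\theta2\le1+\tfrac{\theta^2}2\le\cosh^2\gamma\theta .$$

Also (1 − φ̂)² ≤ 1 − φ̂². Parseval's identity and (6) therefore give

$$\|\tilde c^-\|_2^2+3\|\tilde c^+\|_2^2\le A^2\big(\|b^\circ\|_2^2-X\big). \tag{9}$$

*Step 4: combination.* We have |c_n| + |c_{n+1}| = max(|c_n + c_{n+1}|, |c_n − c_{n+1}|), and Σ|v_{n+1} − v_n| = O(N/Q). It follows that

$$\|c\|_1\le\sum_{n=0}^N\max\big(|\tilde c_n^-|,\ |\tilde c_n^+|+|v_n|\big)+o(N).$$

The arithmetic–geometric mean inequality gives, for real x,

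$$|x|\le\frac A2+\frac{x^2}{2A},\qquad |x|\le\frac A6+\frac{3x^2}{2A},\qquad |x|\le\frac A3+\frac{729\,x^4}{256A^3}\le\frac A3+\frac{3x^4}{A^3}.$$

Apply these to c̃⁻, c̃⁺ and v respectively, then use (8) and (9):

$$\|c\|_1\le\frac A2(N+1)+\frac A2\big(\|b^\circ\|_2^2-X\big)+\frac{243}{\pi^4A^3}X+o(N).$$

The total coefficient of X is negative, because (πA)⁴ = cosh⁴πγ > 5⁴ > 486 for γ ≥ 3/4. Hence ‖c‖₁ ≤ (1 + ε)AN + o(N), which contradicts the normalization. ∎

**Proof of Theorem 2(b).** Take ℓ(a) = (L(1 − a), …, L(N − a)), and group the junctions into M/2 pairs of opposite orientation. The reachable weight vectors form exactly the set S_{M/2}.

The support function of conv 𝒟 in the direction c is osc_I h. That of the cube [−r, r]^N is r‖c‖₁. By Lemma 4, conv 𝒟 contains the cube with r = 2ρ/((1 + 2ε)N). By Lemma 3, S_{M/2} contains this cube enlarged by the factor M/2 − N + 1. ∎

## Discussion: using the exact RF MAC for RF signal classification

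The classifier of Ref. [4] reads the sign of V. Any weight vector can be rescaled into [−R, R]^N without changing that sign. In the model (1), the chains above therefore implement every zero-threshold linear classifier on N RF powers exactly.

The table gives the range per junction and per input for long chains, as a fraction of the range 1/(2γ) of an isolated synapse.

| Spacing / full linewidth | γ | Narrow tuning, 2γλ | Wide tuning, 2γρ |
|---|---|---|---|
| 4 | 1/8 | 90 % | – |
| 2 | 1/4 | 68 % | – |
| 1 | 1/2 | 27 % | – |
| 2/3 | 3/4 | 8.5 % | 89 % |
| 1/2 | 1 | at most 2.4 % | 54 % |
| 1/4 | 2 | at most 0.009 % | 4.7 % |

At a spacing of two linewidths, N + 38 junctions retain at least 63 % of the isolated range for every N. At a spacing of half a linewidth, recovering the whole isolated range takes more than 42 junctions per input with narrow tuning. Wide tuning achieves it with fewer than four.

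The tolerances of the alternating chain do not depend on N. Suppose that each a_k is off by at most η ≤ 1/4. The bound on L′ shows that each weight is off by at most (γ⁻² + π²)η. An input can then be misclassified only if

$$\Big|\sum_n w_nP_n\Big|\le(\gamma^{-2}+\pi^2)\,\eta\sum_nP_n .$$

Suppose instead that the real weights differ from (3) by at most η′, through any error that depends continuously on the tunings. For γ ≤ 3/4, the inequalities (4) hold with r − η′ in place of r. By the Poincaré–Miranda theorem, every target in [−(r − η′), r − η′]^N is still reached exactly.

Lemma 3 also applies beyond (1). It covers unequally spaced inputs, a linewidth that grows with frequency, and a symmetric part in the line shape, provided that all junctions share the same response ℓ. If the functions 1, ℓ₁, …, ℓ_N are linearly independent on the tuning interval, then conv 𝒟 contains a neighbourhood of zero. In that case 2N junctions produce every sufficiently small weight vector.

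These results have limits. They do not address noise, high-power nonlinearity or the impedance matching of a long chain, and all ranges are relative to one junction carrying the same current. Theorem 2(b) proves that a tuning exists, but gives neither a programming rule nor an explicit N₀. The factor γ⁴ in Theorem 1(b), the overhead in Theorem 2(b), and the best wide-tuning range for γ < 3/4 remain open.

## Conclusion

We have proved that, in the linear spin-diode model, a chain of magnetic tunnel junctions performs the MAC operation exactly on any number of RF inputs, at any spacing, with independently chosen positive and negative weights. For γ ≤ 3/4, one junction per input asymptotically attains the optimal range π/sinh 2πγ, through a rule that sets one weight at a time. For γ ≥ 3/4, wide tuning attains the optimal range per junction π/cosh πγ, with an overhead of at most two junctions per input. These two laws give the number of junctions needed for a chosen channel density and weight range. The first can be tested on chains of individually tunable junctions of the kind already fabricated.
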